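# Who else is in the market? Identifying match effects under two-sided selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average match function is the expected outcome of a pair drawn at random from two given types. It determines the effect of any reallocation based on types. Its nonparametric identification has so far required matching to be exogenous given covariates. This paper removes that requirement in separable matching markets with transfers. Both sides may sort on unobserved determinants of the outcome, taste distributions are unknown, transfers are unobserved, and markets differ only in their populations. For bounded outcomes that are additive in the partners' contributions, I give a necessary and sufficient condition for identification: at almost every division of the surplus, one of the two sides must contain groups whose rate of exit from the market is arbitrarily small. The condition holds for logit, nested logit and normal mixed logit tastes, and for almost every probit. The argument extends to unbounded outcomes and to low-rank interactions between unobservables.

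**Keywords:** matching, average match function, reallocation effects, selection, identification.

## 1 Introduction

Many outcomes are produced by pairs: a worker and a firm, a teacher and a school, two parents. A policy that changes who is paired with whom can raise average outcomes without adding resources. To evaluate it, one needs the *average match function* (AMF), the expected outcome when a random agent of one type is paired with a random agent of another (Graham, Imbens and Ridder, 2014, 2020). Observed pairs are not random. The workers found at a type of firm have chosen that type, and the firms have chosen them. Each observed mean therefore contains two selection biases.

A natural remedy is to compare markets with different populations (Ackerberg and Botticini, 2002; Sørensen, 2007). The other agents in a market affect whom a person matches with, but not what a given pair produces. However, populations act through transfers. A higher wage draws workers into a type of match and pushes firms out of it, so the two biases move together. Is population variation enough to separate them, or does it work only through functional form? To my knowledge, this question has been open.

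This paper answers it for the separable model of Choo and Siow (2006) and Galichon and Salanié (2022), with unknown taste distributions. Populations can move the selection rules of the two sides in every direction but one. As a result, mean outcomes determine the outcome model up to one function of the transfer. Whether that function can be eliminated depends on a single feature of tastes. Call a group of agents *captive* if almost none of its members would leave the market were all their payoffs to fall slightly. With bounded additive outcomes, the AMF is identified if and only if, at almost every transfer, one side has groups that are arbitrarily close to captive (Theorem 1).

The intuition comes from three markets. In the first, nearly all workers of a type are employed by a given type of firm, but those firms are selected. In the second, nearly all firms of that type employ that type of worker, but the workers are a selected, captive group. In the third, the captive workers of the second market are employed by the selected firms of the first. Adding the first two means and subtracting the third cancels both biases. The second and third markets necessarily have different wages, which is why the workers must be captive.

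The approach has three costs. Populations must have large support, as is usual for population averages under unrestricted selection. The primitives must be the same across markets. Interactions between the partners' unobservables must also be restricted, because some pairs never form in any market. I begin with additive outcomes, and then allow low-rank interactions (Theorem 2) and unbounded outcomes (Theorem 3). I do not study estimation.

**Related Literature.** Graham, Imbens and Ridder (2020) identify the AMF under conditionally exogenous matching, which is compatible with stability under specific informational assumptions. Graham, Ridder, Thiemann and Zamarro (2023) allow noncompliance, using randomized assignments and a semiparametric model with additive unobservables. Ackerberg and Botticini (2002) use market indicators as instruments in a parametric model. Sørensen (2007) uses the characteristics of other agents in a normal model with pair-specific shocks, which differs from the model studied here. Fox, Kazempour and Tang (2024) study the identification of agents' payoffs from profit and price data, whereas the outcome here need not be a payoff. Bertanha et al. (2026) bound returns in centralized mechanisms using submitted rankings.

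A match is a double-hurdle treatment. Lee and Salanié (2018) identify effects in such models when the thresholds vary over an open set. Market clearing confines the thresholds to a hyperplane, so their result does not apply.

The proofs use several earlier ideas. Choice probabilities summarize selection, as in Hotz and Miller (1993) and Dahl (2002). Two parts of an outcome are handled with separate excluded variables and then lined up through choice probabilities, as Bruneel-Zupanc (2023) does for treated and untreated outcomes. The auxiliary Lemma 2 combines an exclusion argument of the kind used for sharing rules (Chiappori and Ekeland, 2009) with the use of symmetry in Allen and Rehbeck (2019). Captivity is a form of identification at infinity (Chamberlain, 1986; Heckman, 1990). As in D'Haultfœuille and Maurel (2013), selection only has to become unresponsive in the limit. It does not have to disappear.

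**Outline.** Section 2 presents the model, the condition and examples. Section 3 proves the main result. Section 4 treats other outcome models. The longer proofs are in the appendices.

## 2 Framework

### 2.1 The matching model

**Agents and outcomes.** There is a continuum of workers $i$, of observed types $k\in\{1,\dots,K\}$, and of firms $j$, of observed types $l\in\{1,\dots,L\}$, with $K,L\ge2$. Matching is one-to-one. A *market* is a vector of masses $(n,m)\in(0,\infty)^{K+L}$. Unmatched agents receive zero. A pair of types $(k,l)$ shares the surplus
$$\Phi_{kl}+\varepsilon_{il}+\eta_{jk}$$
and produces the outcome
$$Y_{ij}=\alpha_{il}+\beta_{jk}+\nu_{ij}. \tag{1}$$
The tastes $\varepsilon_i\in\mathbb R^L$ and $\eta_j\in\mathbb R^K$ are unobserved, as are the contributions $\alpha_i$ and $\beta_j$. I call the matched pairs of types $(k,l)$ a *cell*.

For $u\in\mathbb R^L$, let $p_{kl}(u)$ be the probability that, for a type-$k$ worker, $u_l+\varepsilon_l$ exceeds zero and every other $u_{l'}+\varepsilon_{l'}$. Write $p_k=(p_{k1},\dots,p_{kL})$ and $p_{k0}=1-\sum_l p_{kl}$. Define $q_{kl}(v)$ and $q_l=(q_{1l},\dots,q_{Kl})$ in the same way for type-$l$ firms facing $v\in\mathbb R^K$.

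**Assumption 1 (Structure).**

- **A1.1** (Invariance) The matrix $\Phi$, the law of $(\varepsilon,\alpha)$ given $k$, and the law of $(\eta,\beta)$ given $l$ are the same in all markets.
- **A1.2** (Smooth tastes) Given type, $\varepsilon$ and $\eta$ have continuous, strictly positive densities. The maps $p_k$ and $q_l$ are continuously differentiable.
- **A1.3** (Outcomes) The contributions are integrable. The noise $\nu_{ij}$ has mean zero given the agents' characteristics and the matching.

**Equilibrium.** Stable matchings are described by payoff matrices $U$ and $V=\Phi-U$ (Galichon and Salanié, 2022). Workers of type $k$ choose optimally given the row $U_k$, firms of type $l$ choose optimally given the column $V_l$, and every cell clears:
$$\mu_{kl}=n_k\,p_{kl}(U_k)=m_l\,q_{kl}(V_l). \tag{2}$$
I take (2) as the definition of equilibrium. Appendix A shows that it has a unique solution. It also shows that the Jacobians of $p_k$ and $q_l$ are symmetric and positive definite, with strictly negative off-diagonal entries.

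**Assumption 2 (Population variation).** For every market $(n,m)$, the analyst observes the cell masses $\mu_{kl}$ and the cell mean outcomes $M_{kl}$.

**Parameter of interest.** The AMF is
$$\theta_{kl}=\mathbb E[\alpha_l\mid k]+\mathbb E[\beta_k\mid l].$$
An assignment that forms a mass $\pi_{kl}$ of pairs in each cell, at random within types, yields the total outcome $\sum\pi_{kl}\theta_{kl}$. Two structures are *observationally equivalent* if they generate the same data. The parameter $\theta_{kl}$ is *identified* if it takes the same value in every structure that is observationally equivalent to the true one.

### 2.2 Discussion of the model

**What is left free.** The dependence between $\alpha$ and $\varepsilon$, and between $\beta$ and $\eta$, is unrestricted. Both sides may therefore select on levels and on gains. The analyst knows neither $\Phi$ nor the taste distributions, and does not see $U$. No variable shifts the surplus.

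**Selection thresholds.** From now on, fix a cell $(k,l)$, condition on the two types, and write $\Phi,\theta,M$ for $\Phi_{kl},\theta_{kl},M_{kl}$ when no confusion can arise. Change coordinates to
$$S=-\varepsilon_l,\quad Z=(\varepsilon_{l'}-\varepsilon_l)_{l'\ne l},\qquad T=-\eta_k,\quad W=(\eta_{k'}-\eta_k)_{k'\neq k}.$$
Thus $S$ is a worker's reservation payoff in the cell, and $Z$ describes her preferences among types of firm. Put
$$s=U_{kl},\qquad z=(U_{kl}-U_{kl'})_{l'\ne l},\qquad w=(V_{kl}-V_{k'l})_{k'\ne k}.$$
The cell contains the workers with $S\le s$ and $Z\le z$, and the firms with $T\le\Phi-s$ and $W\le w$.

For an integrable function $\xi$ of $(S,Z)$, write
$$\xi^{\le}(s,z)=\mathbb E[\xi\mid S\le s,Z\le z],\qquad \xi^{=}(s,z)=\mathbb E[\xi\mid S\le s,Z=z].$$
The same notation applies to functions of $(T,W)$. With $a=\mathbb E[\alpha_l\mid S,Z]$ and $b=\mathbb E[\beta_k\mid T,W]$, the cell mean is
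$$M=a^{\le}(s,z)+b^{\le}(\Phi-s,w). \tag{3}$$
This holds however agents are paired inside the cell. The threshold $z$ is excluded from the firms' term and $w$ from the workers' term. The difficulty is that $s$ enters both.

**Exit rates.** Let $f$ be the density of $(S,Z)$, and let $D(s,z)=\int_{-\infty}^s f(x,z)\,dx$. For almost every $z$, this is finite for all $s$. Define
$$r(s,z)=\frac{f(s,z)}{D(s,z)},\qquad \rho(s)=\operatorname*{ess\,inf}_z\, r(s,z).$$
Among workers in the cell with $Z=z$, $r(s,z)$ is the rate at which they become unmatched when all their payoffs fall together. Define $r^*(t,w)$ and $\rho^*(t)$ in the same way for firms.

**Condition C (Captive agents).** For almost every $s\in\mathbb R$,
$$\min\{\rho(s),\,\rho^*(\Phi-s)\}=0 .$$

The condition involves tastes only. It is enough for one side to satisfy it.

### 2.3 Examples

Let $F$ be the distribution function of $(S,Z)$. Then $F(s,z)=p_{kl}(u)$, where $u_l=s$ and $u_{l'}=s-z_{l'}$. For each $z$ and almost every $s$,
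$$\partial_sF(s,z)=\int_{\zeta\le z}f(s,\zeta)\,d\zeta\ \ge\ \rho(s)F(s,z).$$
Hence Condition C holds if $\partial_s\log F(s,z)\to0$ for all $s$ along some sequence of values of $z$.

**Example 1 (Logit and nested logit).** Suppose that remaining unmatched forms its own nest. A common increase in all payoffs raises the log odds of being matched one for one, and leaves the shares among the matched unchanged. So $\partial_s\log F=p_{k0}$. This tends to zero as $u_{l'}\to\infty$ for any $l'\ne l$, and Condition C holds.

**Example 2 (Mixed logit).** Add an independent random vector $\gamma$ to logit tastes, with $\mathbb E[e^{\gamma_l-\gamma_{l'}}]<\infty$ for some $l'\ne l$. Normal coefficients qualify. Let $P_l$ and $P_0$ be the logit probabilities given $\gamma$. Then $\partial_s\log F=\mathbb E[P_lP_0]/\mathbb E[P_l]$. As $u_{l'}\to\infty$, we have $e^{u_{l'}}P_l\uparrow e^{s+\gamma_l-\gamma_{l'}}$ and $P_0\to0$. The ratio tends to zero by dominated convergence, and Condition C holds.

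**Example 3 (Probit).** If $\varepsilon$ is normal, then $S$ given $Z=z$ is normal with constant variance and a mean that is affine in $z$. If that mean is not constant, it can be sent to $-\infty$, so $\rho\equiv0$. Otherwise $S$ and $Z$ are independent and $\rho>0$ everywhere. With normal tastes on both sides, Condition C therefore fails exactly when
$$\operatorname{Cov}(\varepsilon_l,\varepsilon_{l'})=\operatorname{Var}(\varepsilon_l)\ \text{ for all } l'\quad\text{and}\quad \operatorname{Cov}(\eta_k,\eta_{k'})=\operatorname{Var}(\eta_k)\ \text{ for all } k'.$$

## 3 Identification

I first determine which thresholds can be reached by varying populations. I then give the three-market formula, describe all observationally equivalent outcome models, and deduce the main result.

### 3.1 What populations can move

The constraint $U_{kl}+V_{kl}=\Phi_{kl}$ is the only restriction on the thresholds of a cell.

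**Lemma 1 (Reachability).** *Under A1.2, let $u\in\mathbb R^L$ and $v\in\mathbb R^K$ satisfy $u_l+v_k=\Phi_{kl}$. Then some market has $U_k=u$ and $V_l=v$. Equivalently, every $(s,z,w)$ occurs in some market.*

The proof is a degree argument, given in Appendix A. No rank condition is needed. The lemma also allows us to set aside the analyst's ignorance of tastes.

**Lemma 2 (Change of units).** *Under Assumptions 1 and 2, any observationally equivalent structure can be rewritten, without changing its AMF or its outcome data, so that it has the true surplus matrix and the true taste distributions.*

*Proof.* Mark the other structure with tildes. In every market, $\tilde p_k(\tilde U_k)=p_k(U_k)$. Since its Jacobian is positive definite, $\tilde p_k$ is injective and has a $C^1$ inverse on its image. By Lemma 1, every $u$ occurs as $U_k$. So $G=\tilde p_k^{-1}\circ p_k$ is a $C^1$ map on $\mathbb R^L$, and $\tilde U_k=G(U_k)$. Likewise, $\tilde V_l$ is a function of $V_l$.

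Take any $l$, and any $u,u'$ with $u_l=u'_l$. Lemma 1 gives two markets with rows $u$ and $u'$ and a common column $V_l$. They share $\tilde V_{kl}$, and hence $\tilde U_{kl}$. Thus $G_l$ depends only on $u_l$, and $\nabla G$ is diagonal.

In the identity $\nabla p_k=\nabla\tilde p_k\,\nabla G$, both choice Jacobians are symmetric with negative off-diagonal entries. Comparing the entries $(l,l')$ and $(l',l)$ gives $G_l'(u_l)=G_{l'}'(u_{l'})>0$ for all $u$. Therefore $G(u)=cu+d$ for a scalar $c>0$ and a vector $d$.

Equality of the unmatched shares now reads $\Pr(\varepsilon\le-u)=\Pr(\tilde\varepsilon\le-cu-d)$ for all $u$. So $(\tilde\varepsilon+d)/c$ has the law of $\varepsilon$. A worker with this taste who faces $U_k$ makes the same choice as one with taste $\tilde\varepsilon$ who faces $\tilde U_k$. Make this substitution for every type on both sides, keeping all outcomes unchanged. ∎

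From here on, competing structures differ only in their outcome models.

### 3.2 A comparison of three markets

Take $s_0<s_1$. By Lemma 1, there are markets with the following thresholds, for any $z,z_A,w,w_B$.

| Market | Workers | Firms |
|---|---|---|
| $A$ | $(s_1,z_A)$ | $(\Phi-s_1,w)$ |
| $B$ | $(s_0,z)$ | $(\Phi-s_0,w_B)$ |
| $C$ | $(s_1,z)$ | $(\Phi-s_1,w)$ |

By (3),
$$M_A+M_B-M_C=a^\le(s_1,z_A)+b^\le(\Phi-s_0,w_B)+\big[a^\le(s_0,z)-a^\le(s_1,z)\big].$$
Suppose that outcomes lie in $[0,1]$, so that $a$ and $b$ each have a range of length at most one. Removing a fraction $\delta$ of a group then changes its mean by at most $\delta$. Let $p$ and $q$ denote the shares of type-$k$ workers and type-$l$ firms who are in the cell. We obtain
$$\big|M_A+M_B-M_C-\theta\big|\le(1-p_A)+(1-q_B)+\Big(1-\frac{p_B}{p_C}\Big). \tag{4}$$
The first two terms are small when $s_1,-s_0,z_A,w_B$ are large. The third is small when the workers of market $C$ are nearly captive. In Examples 1 and 2, it can be made arbitrarily small for given $s_0$ and $s_1$ by the choice of $z$. The general result is more delicate, because captive groups need not have the form $\{Z\le z\}$.

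### 3.3 Observationally equivalent outcome models

**Lemma 3.** *Let $\xi$ and $\tilde\xi$ be integrable, possibly vector-valued, functions of $(S,Z)$.*

1. *For almost every $z$, the function $\xi^=(\cdot,z)$ is locally absolutely continuous, and $\partial_s\xi^==r\,(\xi-\xi^=)$ for almost every $s$.*
2. *Suppose $\tilde\xi^\le(s,z)=H(s)\,\xi^\le(s,z)$ for all $(s,z)$, with $H$ continuous. Then, for almost every $z$, $\tilde\xi^=(s,z)=H(s)\,\xi^=(s,z)$ for all $s$.*

*Proof.* For almost every $z$,
$$\xi^=(s,z)=\frac{1}{D(s,z)}\int_{-\infty}^s\xi(x,z)f(x,z)\,dx .$$
Differentiating gives the first claim. For the second, fix $s$. The integrable functions $D\tilde\xi^=$ and $DH\xi^=$ of $z$ have equal integrals over every lower orthant, so they agree almost everywhere. Discard one null set of $z$ that covers all rational $s$, and extend to all $s$ by continuity. ∎

The same lemma holds for firms. For a function $h$, write $h_*(t)=-h(\Phi-t)$.

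**Proposition 1 (One free function).** *Two integrable pairs $(a,b)$ and $(\tilde a,\tilde b)$ give the same cell mean in every market if and only if, almost everywhere,*
$$\tilde a-a=h(s)+\frac{h'(s)}{r(s,z)},\qquad \tilde b-b=h_*(t)+\frac{h_*'(t)}{r^*(t,w)}, \tag{5}$$
*for a locally absolutely continuous $h$ with finite limits at $\pm\infty$. In that case,*
$$\tilde\theta-\theta=h(+\infty)-h(-\infty). \tag{6}$$

*Proof.* Put $\varphi=\tilde a-a$ and $\psi=\tilde b-b$. By (3) and Lemma 1, the cell means agree if and only if
$$\varphi^\le(s,z)=-\psi^\le(\Phi-s,w)\quad\text{for all }(s,z,w).$$
Suppose this holds. The left side is free of $w$ and the right side is free of $z$, so both equal a function $h(s)$. Letting $z,w\to\infty$ gives
$$h(s)=\mathbb E[\varphi\mid S\le s]=-\mathbb E[\psi\mid T\le\Phi-s].$$
Hence $h$ is continuous, $h(+\infty)=\mathbb E\varphi$, and $h(-\infty)=-\mathbb E\psi$. This proves (6). Lemma 3(2) with $\xi=1$ gives $\varphi^==h$. Lemma 3(1) then shows that $h$ is locally absolutely continuous with $h'=r(\varphi-h)$. This is the first equation in (5). The second follows in the same way.

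Conversely, (5) says that $\varphi f=\partial_s(hD)$. Since $h$ is bounded and $D(-\infty,z)=0$, integration gives $\varphi^==h$, and so $\varphi^\le=h$. Similarly $\psi^\le=h_*$. The two changes cancel in (3). ∎

The function $h$ reassigns the response of the cell mean to the transfer from one side to the other. By (5), this reassignment requires very large differences among workers wherever their exit rate is small.

### 3.4 The average match function

**Theorem 1.** *Let Assumptions 1 and 2 hold, and consider structures in which $a$ and $b$ are bounded. No bound need be known. Then $\theta$ is identified if and only if Condition C holds.*

*If Condition C fails, every real number is the value of $\theta$ in some observationally equivalent structure with the same surplus, tastes and equilibrium payoffs. If, in addition, the outcome is binary and $a+b$ is bounded away from 0 and 1, then $\theta$ is not identified even among structures with binary outcomes.*

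*Proof.* **Sufficiency.** Take an equivalent bounded structure, and apply Lemma 2 and Proposition 1. The functions $\tilde a-a$, $\tilde b-b$ and $h$ are bounded. By (5), there is a constant $\kappa$ such that, almost everywhere,
$$|h'(s)|\le\kappa\,r(s,z)\quad\text{and}\quad|h'(s)|\le\kappa\,r^*(\Phi-s,w).$$
By Fubini's theorem, for almost every $s$,
$$|h'(s)|\le\kappa\min\{\rho(s),\rho^*(\Phi-s)\}=0.$$
So $h$ is constant, and $\tilde\theta=\theta$ by (6).

**Necessity.** Suppose that Condition C fails. For $\lambda\in\mathbb R$, set
$$h(s)=\lambda\int_{-\infty}^s\min\{\rho(x),\ \rho^*(\Phi-x),\ e^{-|x|}\}\,dx. \tag{7}$$
Then $|h|\le2|\lambda|$, and $|h'|/r$ and $|h_*'|/r^*$ are at most $|\lambda|$ almost everywhere. So (5) defines functions $\tilde a$ and $\tilde b$ within $3|\lambda|$ of $a$ and $b$. Take $\tilde\alpha_l=\tilde a(S,Z)$ and $\tilde\beta_k=\tilde b(T,W)$, and leave the other cells unchanged.

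By Proposition 1, the data are the same. By (6), $\tilde\theta-\theta$ equals $\lambda$ times a strictly positive number, and $\lambda$ is arbitrary. In the binary case, take $\lambda\ne0$ small enough that $\tilde a+\tilde b\in[0,1]$, and let the outcome be Bernoulli with this mean. ∎

**Discussion.** Under Condition C, the proof shows that $a$ and $b$ are determined up to offsetting constants. In the units of Lemma 2, we thus learn the expected outcome of a pair with any tastes, including pairs that match in no market. When the condition fails, knowing the tastes and the equilibrium payoffs would not help, since the equivalent structures share them.

Some parameters are identified in either case. The sum $a^=(s,z)+b^=(\Phi-s,w)$ is unaffected by $h$. So is the mean outcome of any subgroup of a cell that is defined by preferences among partner types.

## 4 Other outcome models

In this section, pairing within each cell is random. This is consistent with stability, because agents are indifferent among partners of the same type at the equilibrium payoffs.

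### 4.1 Interactions between unobservables

Pairs with $S+T>\Phi$ have positive probability under random assignment, yet they never match. The AMF is therefore not identified if interactions are unrestricted. Additivity, however, can be replaced by a rank restriction. Suppose that
$$\mathbb E[Y_{ij}\mid\varepsilon_i,\eta_j]=a(S,Z)^\top b(T,W), \tag{8}$$
where $a$ and $b$ are now bounded vectors of known length $R$. Then $M=a^\le(s,z)^\top b^\le(\Phi-s,w)$ and $\theta=(\mathbb Ea)^\top\mathbb Eb$.

**Condition R.**

- **R1** For every $s$ and every $c\ne0$, the function $c^\top a^=(s,\cdot)$ is not almost everywhere zero. The same holds for $b^=$.
- **R2** For almost every $s$, either $\operatorname{ess\,sup}_z|c^\top a^=(s,z)|/r(s,z)=\infty$ for all $c\neq0$, or the same holds for $b^=$ and $r^*$ at $\Phi-s$.

For a multiplicative outcome, with $R=1$ and both factors bounded below by a positive number, R1 is automatic and R2 is exactly Condition C.

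**Lemma 4.** *Let $a,b,\tilde a,\tilde b$ be bounded real or complex vectors of length $R$, and let $(a,b)$ satisfy Condition R. Suppose that, for all $(s,z,w)$,*
$$\tilde a^\le(s,z)^\top\tilde b^\le(\Phi-s,w)=a^\le(s,z)^\top b^\le(\Phi-s,w).$$
*Then $(\mathbb E\tilde a)^\top\mathbb E\tilde b=(\mathbb Ea)^\top\mathbb Eb$.*

The proof is in Appendix B. Together with Lemmas 1 and 2, it gives the following result.

**Theorem 2.** *Maintain A1.1, A1.2 and Assumption 2, with the market-invariant outcome model (8) in place of (1). If the true structure satisfies Condition R, then $\theta$ is identified among all structures of the form (8).*

### 4.2 Unbounded outcomes

If $a$ and $b$ in the additive model are only required to be integrable, cell means never identify $\theta$. To see this, take a smooth $h$ whose derivative has compact support and a nonzero integral. Then
$$\mathbb E\big|h'(S)/r(S,Z)\big|=\int|h'(s)|\Pr(S\le s)\,ds<\infty,$$
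and likewise for firms, so Proposition 1 applies. The distribution of outcomes supplies what is missing.

**Theorem 3.** *Let Assumptions 1 and 2 hold with $Y_{ij}=\alpha_{il}+\beta_{jk}$, and suppose that the distribution of outcomes in the cell is observed in every market.*

1. *Suppose that Condition C holds and that, in the true structure, $\operatorname{Var}(\alpha_l\mid S\le s,Z=z)$ and $\operatorname{Var}(\beta_k\mid T\le t,W=w)$ are bounded. Then $\theta$ is identified among all such structures with integrable contributions, whatever their variances.*
2. *If Condition C fails, there are two observationally equivalent structures with the given surplus and tastes, both with bounded conditional variances, that have different values of $\theta$.*

Independent noise can be included in $\alpha$. The variance bound holds when contributions and tastes are jointly normal, because truncation reduces the variance of a normal variable.

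*Proof.* (1) Let $\sigma^2>0$ bound the variances, and fix $|\omega|\le1/\sigma$. Set
$$a_\omega=\mathbb E[e^{\mathrm i\omega\alpha_l}\mid S,Z],\qquad b_\omega=\mathbb E[e^{\mathrm i\omega\beta_k}\mid T,W].$$
The characteristic function of outcomes in the cell is $a_\omega^\le(s,z)\,b_\omega^\le(\Phi-s,w)$.

Center each contribution at its conditional mean and use $\cos x\ge1-x^2/2$. This gives $|a_\omega^=|\ge1/2$ and $|b_\omega^=|\ge1/2$. Hence Condition C implies Condition R with $R=1$.

The corresponding functions of any competing structure are bounded by one. By Lemmas 1, 2 and 4, the product $\mathbb E[e^{\mathrm i\omega\alpha_l}]\,\mathbb E[e^{\mathrm i\omega\beta_k}]$ is identified for $|\omega|\le1/\sigma$. Its derivative at zero is $\mathrm i\theta$.

(2) Let $g$ be the standard logistic density, which satisfies $|g'|\le g$. In the first structure, both contributions have density $g$ and are independent of tastes. Take $h$ from (7) with $\lambda=1$. In the second structure, give $\tilde\alpha_l$ the conditional density
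$$x\mapsto g(x-h(s))-\frac{h'(s)}{r(s,z)}\,g'(x-h(s))\qquad\text{given }(S,Z)=(s,z).$$
This function is nonnegative because $0\le h'\le r$, and it integrates to one. Its product with $f(s,z)$ is $\partial_s[g(x-h(s))D(s,z)]$. So, given $S\le s$ and $Z=z$, the variable $\tilde\alpha_l$ is logistic with location $h(s)$.

Construct $\tilde\beta_k$ in the same way from $h_*$. The two shifts cancel in every market, so the outcome distributions agree. Yet $\tilde\theta-\theta=h(+\infty)-h(-\infty)>0$. ∎

## 5 Conclusion

Population variation leaves one direction unexplored in a separable matching market, because the payoffs of the two partners always add up to the surplus. With bounded additive outcomes, captive agents on either side are necessary and sufficient to make up for it. The standard taste distributions contain such agents. For these markets, reallocation effects are identified under two-sided selection on unobservables, without surplus shifters, transfer data or a parametric outcome model. Identification relies on extreme markets, and the bound (4) measures the error when only less extreme ones are available.

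## Appendix A. Equilibrium and reachability

**Choice probabilities.** The map $p_k$ is the gradient of the finite convex function
$$\Gamma_k(u)=\mathbb E\Big[\max\{0,\max_l(u_l+\varepsilon_l)\}-\max\{0,\max_l\varepsilon_l\}\Big].$$
Its Jacobian is therefore symmetric. Raising $u_l$ by a small $\delta$ draws from each other option, including being unmatched, a set of workers that contains a slab of width $\delta$ over a fixed compact piece of the indifference boundary. The density is bounded below there. So $\partial p_{kl'}/\partial u_l<0$ for every $l'\ne l$, including $l'=0$. Since probabilities sum to one, the Jacobian is strictly diagonally dominant with a positive diagonal, and hence positive definite. The same holds for $q_l$, whose potential I denote by $\Gamma_l^*$.

**Existence and uniqueness.** Equation (2) is the first-order condition for minimizing the strictly convex function
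$$\Psi(U)=\sum_kn_k\Gamma_k(U_k)+\sum_lm_l\Gamma^*_l(V_l),\qquad V=\Phi-U .$$
For $U\ne0$, dominated convergence gives
$$\lim_{x\to\infty}\frac{\Psi(xU)}{x}=\sum_kn_k\max\{0,\max_lU_{kl}\}+\sum_lm_l\max\{0,\max_k(-U_{kl})\}>0 .$$
So $\Psi$ is coercive and has a unique minimizer.

**Proof of Lemma 1.** Relabel the cell of interest as $(1,1)$. In this proof, $k$ and $l$ range over the indices that are at least 2.

*Step 1: reduction.* Fix the first row of $U$ at $u$ and the first column of $V$ at $v$. Set $n_1=1/p_{11}(u)$ and $m_1=1/q_{11}(v)$. The masses $\mu_{1l}=n_1p_{1l}(u)$ and $\mu_{k1}=m_1q_{k1}(v)$ are then fixed and positive. For any value of the remaining block $U^\circ=(U_{kl})_{k,l\ge2}$, define
$$n_k=\frac{\mu_{k1}}{p_{k1}(U_k)},\qquad m_l=\frac{\mu_{1l}}{q_{1l}(V_l)}. \tag{9}$$
All cells in the first row and the first column now clear. It remains to find a zero of the continuous map
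$$E_{kl}(U^\circ)=\log\big(n_kp_{kl}(U_k)\big)-\log\big(m_lq_{kl}(V_l)\big).$$

*Step 2: homotopy.* For $\tau\in[0,1]$, replace the taste law of each type $k,l\ge2$ by a mixture that puts weight $\tau$ on standard logit tastes. Call the resulting map $E^\tau$, so that $E^0=E$. Under logit,
$$p_{kl}/p_{k1}=e^{U_{kl}-U_{k1}},\qquad q_{kl}/q_{1l}=e^{V_{kl}-V_{1l}}.$$
Hence $E^1(U^\circ)$ equals $2U^\circ$ plus a constant. Its Brouwer degree at zero is one on every large ball. Degree is invariant under homotopies that have no zero on the boundary. So it suffices to bound the zeros of $E^\tau$ uniformly in $\tau$. The probability bounds below are uniform in $\tau$, because each law is a mixture of two fixed laws with positive densities.

*Step 3: populations are bounded at the zeros.* Let $N$ be the largest of the masses in (9), and suppose that $N\to\infty$ along a sequence of zeros. Pass to a subsequence on which the same type attains $N$. By symmetry, assume that it is a worker type $k$. Then $p_{k1}\to0$ by (9).

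Since $U_{k1}$ is fixed, $p_{k1}$ is bounded away from zero whenever $\max_lU_{kl}$ is bounded above. So $\max_lU_{kl}\to\infty$. Along a further subsequence, the maximum is attained at a fixed $l$. Eventually $U_{kl}$ is the largest entry of its row and is positive, so
$$p_{kl}\ge\Pr(\varepsilon_l\text{ is positive and is the largest coordinate of }\varepsilon)\ge c>0.$$
Meanwhile $V_{kl}\to-\infty$, so $q_{kl}\le\Pr(\eta_k\ge-V_{kl})\to0$. Because the cell $(k,l)$ clears,
$$cN\le n_kp_{kl}=m_lq_{kl}\le Nq_{kl},$$
which is a contradiction.

*Step 4: payoffs are bounded at the zeros.* By Step 3 and (9), every $p_{k1}$ and $q_{1l}$ is bounded away from zero. Since $p_{k1}\le\Pr(\varepsilon_1-\varepsilon_l\ge U_{kl}-U_{k1})$, each $U_{kl}$ is bounded above. In the same way, each $V_{kl}=\Phi_{kl}-U_{kl}$ is bounded above. Thus the zeros are uniformly bounded, and $E^0$ has a zero.

At that zero, all cells clear for the populations $n_1$, $m_1$ and (9). By uniqueness, it is the equilibrium of that market. ∎

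## Appendix B. Proof of Lemma 4

**A change of basis for each $s$.** If $c^\top a^\le(s,\cdot)\equiv0$, then $c^\top a^=(s,\cdot)=0$ almost everywhere, because integrals over lower orthants determine an integrable function. By R1, the vectors $a^\le(s,z)$ therefore span the whole space for each $s$. So do the vectors $b^\le(\Phi-s,w)$.

Fix $s_0$. Choose $z_1,\dots,z_R$ and $w_1,\dots,w_R$ so that the matrices
$$A(s)=[a^\le(s,z_1),\dots,a^\le(s,z_R)],\qquad B(s)=[b^\le(\Phi-s,w_1),\dots,b^\le(\Phi-s,w_R)]$$
are invertible at $s_0$, and hence near $s_0$. Define $\tilde A$ and $\tilde B$ at the same points. All entries are locally absolutely continuous in $s$. Since $\tilde A^\top\tilde B=A^\top B$, the matrices $\tilde A$ and $\tilde B$ are also invertible near $s_0$.

Put $H=\tilde B^{-\top}B^\top$. The hypothesis, evaluated at $w_1,\dots,w_R$, gives the first identity below. Substituting it back and using the spanning property gives the second:
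$$\tilde a^\le(s,z)=H(s)\,a^\le(s,z),\qquad \tilde b^\le(\Phi-s,w)=H(s)^{-\top}b^\le(\Phi-s,w). \tag{10}$$
These hold for all $z$ and $w$. By spanning, they determine $H(s)$ uniquely. The local definitions thus agree, and $H$ is an invertible, locally absolutely continuous function on $\mathbb R$.

**The change of basis is constant.** Lemma 3(2) gives $\tilde a^==Ha^=$. Differentiating with Lemma 3(1) yields, almost everywhere,
$$H'a^==r\,\big[(\tilde a-\tilde a^=)-H(a-a^=)\big].$$
For each $s$, the bracket is bounded in $z$. Hence, for almost every $s$, each row $c^\top$ of $H'(s)$ satisfies
$$\operatorname*{ess\,sup}_z\ |c^\top a^=(s,z)|/r(s,z)<\infty .$$
The same argument applies to the rows of $(H^{-\top})'(s)$, with $b^=$ and $r^*$ at $\Phi-s$. By R2, for almost every $s$ one of the two derivatives vanishes. Either case implies $H'(s)=0$. So $H$ is constant.

**Conclusion.** In (10), let $s$ and $z$ tend to $+\infty$ in the first identity. In the second, let $s\to-\infty$ and $w\to+\infty$. This gives $\mathbb E\tilde a=H\,\mathbb Ea$ and $\mathbb E\tilde b=H^{-\top}\mathbb Eb$. Therefore $(\mathbb E\tilde a)^\top\mathbb E\tilde b=(\mathbb Ea)^\top\mathbb Eb$. ∎
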